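\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ob}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\cB}{\mathcal B}
\newcommand{\sB}{\mathscr B}
\newcommand{\en}{\mathfrak n}
\newcommand{\U}{\mathbf 1}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\id}{id}

\title{Fock Modules, Endomorphisms and Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Skeide proved that full correspondences over unital $C^*$-algebras and strongly full $W^*$-correspondences come from unital endomorphisms, and that faithful $C^*$- and $W^*$-correspondences have faithful nondegenerate representations. We give short proofs of these four statements. Three of them hold because an infinite multiple of a Fock space does not change when its vacuum sector is removed. For the fourth we restrict an ultrapower of the Fock representation to the vectors that can be factored indefinitely. A separate argument extends the first statement to arbitrary $C^*$-algebras.
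\end{abstract}

\section{Introduction}

Let $E$ be a correspondence over a $C^*$-algebra $\cB$. If a Hilbert $\cB$-module $F$ is identified with $F\odot E$, then $\vartheta(a)=a\odot\id_E$ is a unital strict endomorphism of the algebra $\sB^a(F)$ of adjointable operators. By Muhly, Skeide and Solel \cite{MSS06}, all unital strict endomorphisms have this form, with $E$ the \emph{multiplicity correspondence} $F_\vartheta:=F^*\odot{}_\vartheta F$. Skeide \cite{Ske09a} studied the following two problems.

\medskip\noindent
\textbf{Problem 1.} For (strongly) full $E$, find $F$ and a unital strict (normal) endomorphism $\vartheta$ of $\sB^a(F)$ with $F_\vartheta\cong E$.

\medskip\noindent
\textbf{Problem 2.} For faithful $E$, represent $E$ faithfully and nondegenerately (and normally) by Hilbert space operators.

\medskip
The words in parentheses refer to the $W^*$-case. The main result of \cite{Ske09a} solves Problem 1 over $W^*$-algebras and over unital $C^*$-algebras (Theorems 6.3 and 7.6 there), and Problem 2 over all $W^*$- and $C^*$-algebras (Theorems 8.2 and 8.3 there). We reprove all four parts, as Theorems \ref{endthm}, \ref{Wrepthm} and \ref{Crepthm}.

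The solution of Problem 1 in \cite{Ske09a} passes to a correspondence of infinite matrices, takes an inductive limit along a unit vector, and returns to $\cB$ by Morita equivalence of product systems. In the $C^*$-case it also needs strict completions and a strict tensor product. Skeide \cite{Ske09b} extended this method to $\sigma$-unital $\cB$. If in addition $E$ is countably generated, one can use instead the isomorphism $E^\infty\cong\cB^\infty$ given by the stabilization theorems; see Lance \cite[Proposition 7.4]{Lan95} and Mukohara and Suzuki \cite[Proposition 2.1]{MuSu26}. For general $E$ there is no such isomorphism.

The $C^*$-case of Problem 2 was first solved, for full $E$, by Hirshberg \cite{Hir05}, who used decreasing functionals on the Fock module and a Baire category argument. The proof in \cite{Ske09a} constructs a set of positive functionals with two invariance properties, uses it to complete $E$ to a faithful $W^*$-correspondence, and then applies the $W^*$-case.

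Our solution of Problem 1 is the module
\[
F=\cB^\en\oplus E^\en\oplus(E\odot E)^\en\oplus\cdots
\]
for a sufficiently large infinite cardinal $\en$. Tensoring with $E$ deletes the first summand, and this makes no difference because the second summand absorbs the first. No matrices, strict completions, inductive limits or stabilization theorems occur. The same computation solves the $W^*$-case of Problem 2. There the original proof was already short, and the gain is only that an embedding of representations replaces a unitary equivalence. For the $C^*$-case of Problem 2 we exhibit a set $D$ of vectors that the creation operators map onto itself by its very definition. Nondegeneracy is then automatic, and neither functionals nor von Neumann algebras are needed.

Several ingredients are borrowed. The absorption is Eilenberg's swindle. The Fock module serves to stabilize a correspondence in Muhly and Solel \cite{MS11}. Looking for a unit vector in a multiple of $E$ is Skeide's idea, and so is the choice of the vectors $x_n$ in the proof of Theorem \ref{Crepthm}. Sundar \cite[Section 3]{Sun24} obtains nondegenerate representations of product systems of Hilbert spaces from the essential part of an ultraproduct. We use no result of these papers in the proofs.

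Section \ref{presec} reformulates the problems and records the swindle. Sections \ref{endsec} and \ref{repsec} complete the proof of Skeide's theorems. Section \ref{nusec} is a supplement that solves Problem 1 over every $C^*$-algebra. The nonunital case was left open in \cite{Ske09a} and, to our knowledge, has not been settled in general since. Section \ref{exsec} shows by examples where the swindle stops working.

\medskip\noindent
\textbf{Notations and conventions.}

\begin{conv}
Left actions on correspondences are nondegenerate. A correspondence is \emph{faithful} if its left action is injective. A Hilbert module is \emph{full} if its inner products span a dense subspace of $\cB$. A \emph{$\cB$-space} is a Hilbert space with a nondegenerate representation of $\cB$; we call it faithful or normal if the representation is. Isomorphisms are right linear unitaries for Hilbert modules, and left linear unitaries for $\cB$-spaces.

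We write $X^\en$ for the direct sum of $\en$ copies of $X$, and $X^\infty$ if $\en=\aleph_0$. The tensor product $\odot$ has inner product $\AB{x\odot y,x'\odot y'}=\AB{y,\AB{x,x'}y'}$. It is associative, distributes over direct sums, and has $E^{\odot0}:=\cB$ as neutral element.
\end{conv}

\begin{conv}\label{Wconv}
In the $W^*$-case modules are self-dual, left actions are normal, and $\oplus$ and $\odot$ denote the self-dual completions, for which the same rules hold; see \cite{Pas73,Rie74}. A module is \emph{strongly full} if its inner products span a $\sigma$-weakly dense subspace of $\cB$. For a $W^*$-module $X$ and a $W^*$-correspondence or normal $\cB$-space $Y$, the map $a\mapsto a\odot\id_Y$ is normal on $\sB^a(X)$.
\end{conv}

\begin{conv}
A \emph{representation} of $E$ on $K$ consists of a nondegenerate representation $\pi$ of $\cB$ on $K$ and a bimodule map $\eta\colon E\to\sB(K)$ with $\eta(x)^*\eta(y)=\pi(\AB{x,y})$. It is \emph{nondegenerate} if $\eta(E)K$ is total in $K$, and \emph{faithful} or \emph{normal} if $\pi$ is. The last two properties pass to $\eta$, which is isometric if $\pi$ is, and which is, up to an isometry, a corner of the representation of $\sB^a(\cB\oplus E)$ induced by $\pi$.
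\end{conv}

\section{Prerequisites on tensor products and multiples}\label{presec}

As in \cite{Ske09a}, each problem asks for an object that is unchanged by tensoring with $E$.

\begin{ob}\label{leftob}
Let $F$ be (strongly) full and let $u\colon F\odot E\to F$ be an isomorphism. Then $\vartheta(a):=u(a\odot\id_E)u^*$ is a unital endomorphism of $\sB^a(F)$. It is strict, since the compact operators act nondegenerately on $F$ and hence on $F\odot E$. In the $W^*$-case it is, instead, normal by \ref{Wconv}. Fullness says that $y^*\odot z\mapsto\AB{y,z}$ identifies $F^*\odot F$ with $\cB$. So $F_\vartheta\cong F^*\odot F\odot E\cong E$ as correspondences, and $\vartheta$ solves Problem~1.
\end{ob}

\begin{ob}\label{rightob}
Let $K$ be a faithful (normal) $\cB$-space and let $w\colon E\odot K\to K$ be an isomorphism. Then the action of $\cB$ on $K$ together with $\eta(x)k:=w(x\odot k)$ solves Problem~2.
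\end{ob}

Faithfulness will enter through a norm formula. Let $z$ be an element of a Hilbert $\cB$-module, and let $Y$ be a faithful correspondence or $\cB$-space. We have $\norm{z\odot y}=\norm{\AB{z,z}^{1/2}y}$, and injective $*$-homomorphisms are isometric. Therefore
\begin{equation}\label{normeq}
\sup\{\norm{z\odot y}\colon y\in Y,\ \norm y\le1\}=\norm z.
\end{equation}
In particular, if $E$ and a $\cB$-space $G$ are faithful, then so is $E\odot G$.

The swindle reads the same for Hilbert modules, $W^*$-modules and $\cB$-spaces.

\begin{lem}\label{swindle}
Let $\en$ be infinite. If $Y^\en\cong X\oplus Z$ for some $Z$, then $X^\en\oplus Y^\en\cong Y^\en$.
\end{lem}

\begin{proof}
We have $Y^\en\cong(Y^\en)^\en\cong X^\en\oplus Z^\en$ and $X^\en\oplus X^\en\cong X^\en$.
\end{proof}

\section{Endomorphisms: unital $C^*$-case and $W^*$-case}\label{endsec}

A \emph{unit vector} is an element $\xi$ with $\AB{\xi,\xi}=\U$. It splits off a direct summand $\xi\cB\cong\cB$, the range of the projection $\xi\xi^*$. The next lemma is \cite[Lemmata 3.2 and 4.2]{Ske09a}. We prove it directly.

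\begin{lem}\label{uvlem}
If $E$ is a full Hilbert module over a unital $C^*$-algebra, or a strongly full $W^*$-module, then some multiple of $E$ contains a unit vector.
\end{lem}

\begin{proof}
In the first case the span of $\AB{E,E}$ is a dense ideal, so it contains $\U$. Thus $\AB{x,y}=\U$ for some $m\in\mathbb N$ and $x,y\in E^m$. For $z=x+y$ we get $\AB{z,z}\ge2\cdot\U$, and $z\AB{z,z}^{-1/2}$ is a unit vector.

In the second case take a maximal family $(x_s)$ in $E$ for which the $\AB{x_s,x_s}$ are mutually orthogonal nonzero projections. Suppose $q:=\U-\sum_s\AB{x_s,x_s}\ne0$. By strong fullness there is $x\in Eq$ of norm one. Put $a=\AB{x,x}\in q\cB q$, and let $f(t)=t^{-1/2}$ for $t\ge\frac12$ and $f(t)=0$ otherwise. Then $\AB{xf(a),xf(a)}=\chi_{[1/2,1]}(a)$ is a nonzero projection below $q$, contrary to maximality. So $q=0$, and $(x_s)$ is a unit vector.
\end{proof}

\begin{thm}\label{endthm}
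Suppose $E$ is a full correspondence over a unital $C^*$-algebra (a strongly full $W^*$-correspondence). Then $E\cong F_\vartheta$ for a unital strict (normal) endomorphism $\vartheta$ of $\sB^a(F)$, where $F$ is a multiple of the Fock module $\bigoplus_{k\ge0}E^{\odot k}$.
\end{thm}

\begin{proof}
Choose an infinite $\en$ such that $E^\en$ has a unit vector, and compare
\[
\begin{array}{rcr}
F&:=&\cB^\en\oplus E^\en\oplus(E^{\odot2})^\en\oplus(E^{\odot3})^\en\oplus\cdots,\\[1ex]
F\odot E&=&E^\en\oplus(E^{\odot2})^\en\oplus(E^{\odot3})^\en\oplus\cdots.
\end{array}
\]
By Lemma \ref{swindle} the right modules $\cB^\en\oplus E^\en$ and $E^\en$ are isomorphic. The remaining summands agree, so $F\odot E\cong F$. Since $F$ contains $\cB$, it is full, and Observation \ref{leftob} applies.
\end{proof}

\section{Representations}\label{repsec}

For the $W^*$-case we replace Lemma \ref{uvlem} by a textbook fact, whose usual proof we recall.

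\begin{lem}\label{emblem}
Let $G$ and $H$ be normal $\cB$-spaces over a $W^*$-algebra, with $H$ faithful. Then $G$ is isomorphic to a direct summand of a multiple of $H$.
\end{lem}

\begin{proof}
Take a maximal family of mutually orthogonal nonzero closed invariant subspaces of $G$, each isomorphic to an invariant subspace of $H$. Let $G_0$ be the complement of their sum. By maximality and polar decomposition, there is no nonzero intertwiner between $G_0$ and $H$. So the commutant of $\cB$ on $G_0\oplus H$ is block diagonal, and the projection onto $G_0$ lies in the bicommutant. The range of a normal representation is a von Neumann algebra, so this projection is the action of some $b\in\cB$. As $b$ vanishes on $H$, we get $b=0$ and $G_0=\{0\}$.
\end{proof}

\begin{thm}\label{Wrepthm}
If $E$ is a faithful $W^*$-correspondence, then $E$ has a representation that is faithful, nondegenerate and normal.
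\end{thm}

\begin{proof}
Let $G$ be a faithful normal $\cB$-space. Then $E\odot G$ is another one. By Lemmata \ref{emblem} and \ref{swindle}, we have $G^\en\oplus(E\odot G)^\en\cong(E\odot G)^\en$ for some infinite $\en$. Hence the faithful normal $\cB$-space
\[
K:=G^\en\oplus(E\odot G)^\en\oplus(E^{\odot2}\odot G)^\en\oplus\cdots
\]
is isomorphic to the same sum without its first term, which is $E\odot K$. Apply Observation~\ref{rightob}.
\end{proof}

\begin{rem}
The extension theorem \cite[Theorem 8.8]{Ske09a} follows as well. A faithful normal representation of $E$ on $G$ amounts to a decomposition $G\cong(E\odot G)\oplus W$. The space $K$ above contains $W^\en$, so $E\odot K\cong K\cong W\oplus K$. Adding $E\odot G$ to both sides gives $E\odot(G\oplus K)\cong G\oplus K$. This is a nondegenerate normal representation that extends the given one.
\end{rem}

In the $C^*$-case an arbitrary $G$ will not do; see Example \ref{repex}. Instead we look for vectors from which factors in $E$ can be split off forever. An elementary tensor of degree $n$ in a Fock space allows this $n$ times, and an ultrapower lets $n$ tend to infinity.

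\begin{thm}\label{Crepthm}
If $E$ is a faithful correspondence over any $C^*$-algebra, then $E$ has a representation that is faithful and nondegenerate.
\end{thm}

\begin{proof}
Let $G$ be a faithful $\cB$-space. On $\Gamma:=\bigoplus_{n\ge0}E^{\odot n}\odot G$ the creation operators $\ell(x)h:=x\odot h$ satisfy
\begin{equation}\label{releq}
\AB{\ell(x)h,\ell(y)h'}=\AB{h,\AB{x,y}h'},\qquad b\,\ell(x)h=\ell(bx)h.
\end{equation}
Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $H$ be the Hausdorff completion of the space of bounded sequences in $\Gamma$ for the semi-inner product $\lim_{n\to\omega}\AB{\gamma_n,\gamma'_n}$. The algebra $\cB$ and the operators $\ell(x)$ act on $H$ entrywise, and \eqref{releq} remains true.

Let $D$ be the set of those $h_0\in H$ for which there are $h_1,h_2,\ldots\in H$ and $x_1,x_2,\ldots\in E$ with
\begin{equation}\label{diveq}
h_{k-1}=\ell(x_k)h_k\qquad(k\ge1).
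\end{equation}
Adding or deleting a first term in such a chain shows that $\ell(E)D=D$. By the second relation in \eqref{releq}, the closed span $K$ of $D$ is invariant under $\cB$, and $\cB$ acts nondegenerately on $K$ because it does so on $E$. By \eqref{releq} again, $x\odot h\mapsto\ell(x)h$ is a left linear isometry $E\odot K\to K$. Its range contains $D$, so it is an isomorphism.

By Observation \ref{rightob} it remains to show that $K$ is faithful. Let $b\in\cB$ with $\norm b>1$. Using \eqref{normeq}, choose recursively $x_1,x_2,\ldots$ in the unit ball of $E$ with $\norm{bx_1\odot\cdots\odot x_n}>1$ for all $n$. Then choose $g_n$ in the unit ball of $G$ with $\norm{bx_1\odot\cdots\odot x_n\odot g_n}>1$. Put
\[
h_k:=\bigl(x_{k+1}\odot\cdots\odot x_n\odot g_n\bigr)_{n>k}\in H\qquad(k\ge0);
\]
the finitely many missing entries do not matter. These vectors satisfy \eqref{diveq}. So $h_0\in K$, and $\norm{bh_0}\ge1$.
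\end{proof}

\section{Endomorphisms: nonunital case}\label{nusec}

Over a general $C^*$-algebra it can happen that no multiple of a full $E$ contains $\cB$; see Example \ref{endex}. We therefore embed the principal right ideals of $\cB$ one at a time. The embeddings need not have complemented range, so we replace the swindle by the inductive limit familiar from Bhat and Skeide \cite{BS00}. The substitute for Lemma \ref{uvlem} is a variant of an approximation argument of Brown \cite{Bro77}.

\begin{lem}\label{poslem}
If $E$ is full, then every positive $c\in\cB$ equals $\AB{x,x}$ for some $x\in E^\infty$.
\end{lem}

\begin{proof}
Let $\delta>0$. Choose $m\in\mathbb N$ and $y,z\in E^m$ with $\AB{y,z}$ so close to $c^{1/2}$ that $p:=\AB{z,y}\AB{y,z}$ satisfies $\norm{c-p}\le\delta$. Note that $p=\AB{w,w}$ for $w=(yy^*)^{1/2}z$. Computing in the unitization, put $d=(p+\delta)^{-1/2}c^{1/2}$. From $c\le p+\delta$ we get $dd^*\le\U$. Hence
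\[
c-\AB{wd,wd}=d^*(p+\delta)d-d^*pd=\delta\,d^*d
\]
is positive and has norm at most $\delta$. Repeat the step with this remainder in place of $c$, and so on, letting $\delta\to0$. This writes $c$ as a norm convergent series $\sum_j\AB{x_j,x_j}$ with $x_j\in E^{m_j}$. Take $x=(x_1,x_2,\ldots)$.
\end{proof}

\begin{thm}\label{nuthm}
If $E$ is a full correspondence over any $C^*$-algebra, then $E\cong F_\vartheta$ for a full Hilbert module $F$ and a unital strict endomorphism $\vartheta$ of $\sB^a(F)$.
\end{thm}

\begin{proof}
By an isometry we mean a map that preserves inner products, adjointable or not. The Hilbert module $R:=\bigoplus_{b\in\cB}\overline{b\cB}$ is full. Given $b\in\cB$, choose $x\in E^\infty$ with $\AB{x,x}=b^*b$. Cohen's factorization theorem \cite[Theorem 4.6.4]{BO08} says that each element of a nondegenerate Banach module over a $C^*$-algebra is a product. So $x=ay$ with $a\in\cB$ and $y\in E^\infty$. Regard $a$ as an element of the summand $\overline{a\cB}$ of $R$. Then $\AB{a\odot y,a\odot y}=b^*b$, so $bc\mapsto a\odot yc$ defines an isometry $\overline{b\cB}\to R\odot E^\infty=(R\odot E)^\infty$.

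Let $\en\ge\#\cB$ be infinite. Summing over $b$ gives an isometry $R\to(R\odot E)^\en$. Taking $\en$ copies gives an isometry $v\colon F_0\to F_0\odot E$, where $F_0:=R^\en$. Let $F$ be the completed inductive limit of the isometries
\[
F_0\xrightarrow{\ v\ }F_0\odot E\xrightarrow{\ v\odot\id\ }F_0\odot E^{\odot2}\xrightarrow{\ v\odot\id\ }\cdots.
\]
Then $F\odot E$ is the limit of this system tensored with $E$, which is the same system without its first term. So $F\odot E\cong F$. As $F\supset F_0$ is full, Observation \ref{leftob} applies.
\end{proof}

\section{Examples}\label{exsec}

Two examples explain why Theorems \ref{Crepthm} and \ref{nuthm} needed arguments of their own. For an obstruction similar to the first, see \cite[Section 3]{Hir05}.

\begin{ex}\label{repex}
Let $\cB=C[0,1]$ act on $E=L^2[0,1]\otimes\cB$ from the left by multiplication on the first factor. Then $E$ is faithful. For every $\cB$-space $K$, the coordinate function has no eigenvector in $E\odot K=L^2[0,1]\otimes K$. So a $\cB$-space $G$ that contains a point evaluation lies in no $K$ with $E\odot K\cong K$.
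\end{ex}

\begin{ex}\label{endex}
Let $\Omega$ be the space of countable ordinals and $\cB=C_0(\Omega)$. The direct sum $E=\bigoplus_{\alpha\in\Omega}C[0,\alpha]$ of ideals is a full correspondence. An isometry $\cB\to E^\en$ would be multiplication by a continuous function $\xi$ from $\Omega$ to the unit sphere of some $\ell^2(I)$, with each coordinate of $\xi$ eventually zero. But a continuous map from $\Omega$ to a metric space is eventually constant, and here the constant would have to be $0$. So no multiple of $E$ contains a copy of $\cB$.
\end{ex}

\begin{thebibliography}{MuSu26}
\small

\bibitem[BS00]{BS00}
B.V.R. Bhat and M. Skeide, \emph{Tensor product systems of Hilbert modules and dilations of completely positive semigroups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{3} (2000), 519--575.

\bibitem[Bro77]{Bro77}
L.G. Brown, \emph{Stable isomorphism of hereditary subalgebras of $C^*$-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

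\bibitem[BO08]{BO08}
N.P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, American Mathematical Society, 2008.

\bibitem[Hir05]{Hir05}
I. Hirshberg, \emph{Essential representations of $C^*$-correspondences}, Internat. J. Math. \textbf{16} (2005), 765--775; arXiv:math/0411209.

\bibitem[Lan95]{Lan95}
E.C. Lance, \emph{Hilbert $C^*$-modules}, Cambridge University Press, 1995.

\bibitem[MSS06]{MSS06}
P.S. Muhly, M. Skeide and B. Solel, \emph{Representations of $\sB^a(E)$}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{9} (2006), 47--66.

\bibitem[MS11]{MS11}
P.S. Muhly and B. Solel, \emph{Morita transforms of tensor algebras}, New York J. Math. \textbf{17a} (2011), 87--100.

\bibitem[MuSu26]{MuSu26}
M. Mukohara and Y. Suzuki, \emph{Stabilization theorem and symmetric structure of Cuntz--Pimsner algebras}, arXiv:2605.21128.

\bibitem[Pas73]{Pas73}
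W.L. Paschke, \emph{Inner product modules over $B^*$-algebras}, Trans. Amer. Math. Soc. \textbf{182} (1973), 443--468.

\bibitem[Rie74]{Rie74}
M.A. Rieffel, \emph{Morita equivalence for $C^*$-algebras and $W^*$-algebras}, J. Pure Appl. Algebra \textbf{5} (1974), 51--96.

\bibitem[Ske09a]{Ske09a}
M. Skeide, \emph{Unit vectors, Morita equivalence and endomorphisms}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 475--518; arXiv:math/0412231.

\bibitem[Ske09b]{Ske09b}
M. Skeide, \emph{$E_0$-semigroups for continuous product systems: The nonunital case}, arXiv:0901.1754.

\bibitem[Sun24]{Sun24}
S. Sundar, \emph{Is every product system concrete?}, arXiv:2402.07607.

\end{thebibliography}

\end{document}
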